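\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[Finite time collision of a charged body]{Finite time collision of a charged rigid body in a viscous incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth ball falling through an incompressible Navier--Stokes fluid with the no-slip condition never reaches the plane below it. We show that this no-collision paradox disappears when the body and the wall are conductors and the body carries a nonzero charge, however small.

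We first construct finite energy weak solutions up to the first contact. We then prove that, for a smooth body of generic shape, every such solution in a half-space hits the wall in finite time. In a bounded container, every solution either hits the wall in finite time or approaches the set of equilibria, none of which is a local minimum of the energy. No symmetry, convexity or smallness is assumed.
\end{abstract}
\maketitle

\section{Introduction}

We study the following system for a rigid conductor $S(t)$ which moves in an insulating viscous liquid:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&u_t+u\cdot\nabla u+\nabla p=\mu\Delta u-ge_3,\quad \dv u=0\qquad\text{in }\Omega\setminus S(t),\\
&mz''=\int_{\p S(t)}\Big(\mathbb T\nu+\frac12|E|^2\nu\Big)\,dS-mge_3,\\
&(J\omega)'=\int_{\p S(t)}(x-z)\times\Big(\mathbb T\nu+\frac12|E|^2\nu\Big)\,dS.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^3$ is a bounded smooth domain or the half-space $\{x_3>0\}$. The liquid has density one, velocity $u$, pressure $p$, viscosity $\mu>0$ and stress $\mathbb T=\mu(\nabla u+\nabla u^t)-p\,\mathrm{Id}$. The body has mass $m$, center of mass $z$, inertia tensor $J$, angular velocity $\omega$ and outer normal $\nu$. The constant $g\ge0$ is the gravity. The wall is a grounded conductor, and the body carries a fixed charge $Q$. Thus the electric field $E=-\nabla\Phi$ is the finite energy solution of
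\begin{equation}\label{el}
\left\{\begin{aligned}
&\Delta\Phi=0\ \text{ in }\Omega\setminus S(t),\qquad \Phi=0\ \text{ on }\p\Omega,\\
&\Phi\text{ is constant on }\p S(t),\qquad\int_{\p S(t)}E\cdot\nu\,dS=Q.
\end{aligned}\right.
\end{equation}
We prescribe the initial position and velocities, and impose the no-slip conditions
\begin{equation}\label{bc}
u=0\ \text{ on }\p\Omega,\qquad u=z'+\omega\times(x-z)\ \text{ on }\p S(t).
\end{equation}

The case $Q=0$ has a large literature. Weak solutions were constructed by Desjardins--Esteban \cite{DE}, Conca--San Mart\'in--Tucsnak \cite{CST}, Gunzburger--Lee--Seregin \cite{GLS} and Feireisl \cite{F}. Hesla \cite{He} and Hillairet \cite{H} proved that a disc does not reach a flat wall in finite time. Hillairet--Takahashi \cite{HT1} proved the same for a ball above a plane, for all weak solutions with the energy inequality. This is known as the no-collision paradox.

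Collisions have been obtained by giving up one of the standard assumptions. G\'erard-Varet--Hillairet \cite{GH} treated bodies with a rough $C^{1,\alpha}$ tip, G\'erard-Varet--Hillairet--Wang \cite{GHW} allowed slip, and Jin--Ne\v casov\'a--Oschmann--Roy \cite{JNOR} considered rough bodies in a compressible fluid. For smooth boundaries without slip, Starovoitov \cite{S} constructed a colliding motion driven by a singular force which is computed from the motion. Hillairet--Takahashi \cite{HT2} found a grazing contact in a special symmetric geometry, where a ball just fits between two obstacles. These results leave open whether a physical force, generated by the system itself and with a finite supply of energy, can bring smooth bodies of generic shape into contact under the no-slip condition.

Electrostatic attraction is a natural candidate. For a charged ball at distance $h$ from a conductor, the force is of order $Q^2/(h\log^2h)$; see Lekner \cite{L} for two spheres. Balancing it with the lubrication drag $\mu h'/h$ predicts contact in finite time. Predictions of this kind, for spheres in Stokes flow without inertia, are known in the physics literature, see for instance \cite{TPPR}. We know of no proof for the Navier--Stokes equations.

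In this paper we answer the above question affirmatively. We prove finite time collision for \eqref{sys}--\eqref{bc} for every $Q\neq0$ and for weak solutions. The body may rotate, need not be convex, and may approach the wall at several points at once. The gap at these points may be degenerate. We describe the two main elements of the proof in terms of
\[
I=\int_{\p S(t)}\dist(x,\p\Omega)^{-2}\,dS .
\]

The first element is the conservation of charge. The flux of $E$ through $\p S(t)$ is fixed, and it concentrates where the gap is thin. For generic shapes, the part of $\p S(t)$ within distance $\lambda$ of the wall has area $O(\lambda^{2/3})$. An interpolation then gives
\begin{equation}\label{i1}
\int_{\p S(t)}|E|^2\,dS\ge c\,Q^2I^{1/2}.
\end{equation}

The second element is a multiplier for the momentum equations. We construct a solenoidal field $w$ which moves the body rigidly toward the wall at a speed of order one, and for which
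\begin{equation}\label{i2}
\|\nabla w\|_{L^2}\le CI^{1/2}.
\end{equation}
The powers of $I$ in \eqref{i1} and \eqref{i2} agree. Testing with $I^{-1/2}w$ therefore shows that, on average in time, the dissipation stays above a positive constant near contact. The energy inequality allows this only for a finite time.

A comparison of a conserved flux with the viscous dissipation was used by Huang--Xin--Yan \cite{HXY} to bound the life span of radial compressible MHD flows with vacuum. Test fields adapted to the gap go back to \cite{H,GH}. In contrast with those two works, our field does not have to approximate a solution of the Stokes system, and this is why general shapes can be treated.

\section{Existence up to collision}

Let $S$ be the closure of a bounded smooth domain with connected boundary. Its density $\rho_S$ is bounded above and below by positive constants. If $\Omega$ is the half-space, we always assume that the body sinks:
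\begin{equation}\label{sink}
g>0,\qquad \int_S(\rho_S-1)\,dy>0 .
\end{equation}
A position of the body is a rigid motion $q\in SE(3)$. The distance between two positions is $\max_{y\in S}|qy-\tilde qy|$. Set
\[
S(q)=qS,\qquad F(q)=\Omega\setminus S(q),\qquad \cQ=\{q:\ S(q)\subset\Omega\}.
\]
The elements of $\overline\cQ\setminus\cQ$ are called \emph{contact positions}. Let $\rho_q=\rho_S\circ q^{-1}$ in $S(q)$ and $\rho_q=1$ in $F(q)$.

For $q\in\cQ$, let $\cV(q)$ be the space of solenoidal fields in $C_c^\infty(\Omega)$ which agree near $S(q)$ with a rigid field $\xi(x)=\xi_0+\xi_1\times x$. Its closures in $H^1$ and $L^2$ are denoted by $V(q)$ and $H(q)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Since rigid fields form a finite dimensional space, the Sobolev inequality gives
\begin{equation}\label{rig}
\max_{S(q)}|v|\le C\|v\|_{L^2(S(q))}\le C\|\nabla v\|,\qquad v\in V(q).
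\end{equation}
For a function $f$ of the position and a rigid field $\xi$, let $df(q)[\xi]$ be the derivative of $f$ as the body moves with velocity $\xi$. For $v\in V(q)$, the notation $df(q)[v]$ refers to the rigid field $v|_{S(q)}$.

Let $\varphi_q$ be the harmonic function of finite energy in $F(q)$ which equals $1$ on $\p S(q)$ and $0$ on $\p\Omega$. The capacity is
\[
\kappa(q)=\int_{F(q)}|\nabla\varphi_q|^2dx=\int_{\p S(q)}|\nabla\varphi_q|\,dS,
\]
and the solution of \eqref{el} is $\Phi=Q\varphi_q/\kappa(q)$. The potential energy is
\[
\Pi=W+U,\qquad W(q)=\frac{Q^2}{2\kappa(q)},\qquad U(q)=g\int_{S(q)}(\rho_q-1)x_3\,dx .
\]
It is smooth and bounded below on $\cQ$. Hadamard's formula $d\kappa[\xi]=\int_{\p S(q)}|\nabla\varphi_q|^2\xi\cdot\nu\,dS$ (see \cite[Chapter 5]{HP}) gives
\begin{equation}\label{had}
-dW(q)[\xi]=\frac{Q^2}{2\kappa^2}\int_{\p S(q)}|\nabla\varphi_q|^2\,\xi\cdot\nu\,dS=\frac12\int_{\p S(q)}|E|^2\,\xi\cdot\nu\,dS .
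\end{equation}
This is the power of the electric force in \eqref{sys}. Extending $u$ to the body by its rigid velocity, one arrives at the usual notion of solution.

\begin{definition}\label{def}
Let $q_0\in\cQ$ and $u_0\in H(q_0)$. A weak solution on $[0,T)$ consists of a Lipschitz curve $q:[0,T)\to\cQ$ with $q(0)=q_0$ and a field $u\in L^\infty(0,T;L^2)$ with $\nabla u\in L^2(0,T;L^2)$, such that the following hold.

(a) For almost every $t$, one has $u(t)\in V(q(t))$ and $\p_t(q(t)y)=u(t,q(t)y)$ for $y\in S$.

(b) If $v\in H^1(0,T;H^2)$ vanishes for $t$ near $T$ and $v(t)\in V(q(t))$, then
\begin{equation}\label{weak}
\begin{aligned}
\int_0^T\Big\{\int_\Omega\big(\rho_q\,u\cdot(v_t+u\cdot\nabla v)-\mu\nabla u:\nabla v\big)dx-d\Pi(q)[v]\Big\}dt&\\
+\int_\Omega\rho_{q_0}u_0\cdot v(0)\,dx&=0 .
\end{aligned}
\end{equation}

(c) With $E_0=\frac12\int_\Omega\rho_{q_0}|u_0|^2dx+\Pi(q_0)$, one has for almost every $t$
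\begin{equation}\label{en}
\frac12\int_\Omega\rho_q|u|^2dx+\Pi(q(t))+\mu\int_0^t\|\nabla u\|^2ds\le E_0 .
\end{equation}

The solution collides if $T<\infty$ and $q(t)$ tends to a contact position as $t\to T$. It is maximal if it collides or if $T=\infty$.
\end{definition}

\begin{theorem}\label{exist} ({\bf Existence of weak solutions})
For all $Q\in\R$, $q_0\in\cQ$ and $u_0\in H(q_0)$, the problem \eqref{sys}--\eqref{bc} has a maximal weak solution.
\end{theorem}

\begin{remark}
The existence theorems quoted in the introduction concern prescribed forces, while the force here depends on the position. The method is standard, and we give the proof in the last two sections.
\end{remark}

\section{Finite time collision}

In this section we bound the life span of weak solutions when $Q\ne0$. We make two assumptions on the shapes. They are required at every contact position $q$.
\begin{itemize}
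\item[(H1)] At each point $x_0\in\p S(q)\cap\p\Omega$, the second fundamental forms of the two surfaces with respect to their common normal are not equal. Moreover, for some $c>0$,
\[
\dist(x,\p\Omega)\ge c|x-x_0|^6\qquad\text{for }x\in\p S(q)\text{ near }x_0 .
\]
\item[(H2)] There is a rigid field $\xi$ with $\xi\cdot\nu>0$ on $\p S(q)\cap\p\Omega$.
\end{itemize}
Condition (H2) says that the body is not jammed, since the motion $-\xi$ opens all the contacts. The set of equilibria and the lowest equilibrium energy are
\[
\cE=\{q\in\cQ:\ d\Pi(q)=0\},\qquad \Pi_*=\inf_{\cE}\Pi\in(-\infty,+\infty].
\]

\begin{theorem}\label{main} ({\bf Collision of weak solutions})
Assume that $Q\neq0$ and that (H1) and (H2) hold. Let $(q,u)$ be any maximal weak solution, with life span $T$.

(i) If $\Omega$ is the half-space, then the solution collides.

(ii) If $\Omega$ is bounded and $E_0<\Pi_*$, then the solution collides.

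(iii) If $\Omega$ is bounded and $E_0$ is arbitrary, then either the solution collides or $\dist(q(t),\cE)\to0$ as $t\to\infty$. The set $\cE$ is a compact subset of $\cQ$.

In cases (i) and (ii), $T$ is bounded by a constant which depends only on $\Omega,S,\rho_S,\mu,g,Q$ and $E_0$.
\end{theorem}

\begin{remark}
The assumptions hold for generic shapes. By Lemma \ref{generic}, for any container and any body, almost every small polynomial perturbation of the body satisfies them. They also hold for every body of positive Gauss curvature in the half-space, and for every sufficiently small ball in a bounded container. In particular, part (i) applies to the ball above a plane, which never collides when $Q=0$ \cite{HT1}.
\end{remark}

\begin{remark}
By Lemma \ref{earn}, no equilibrium in a bounded container is a local minimum of $\Pi$. Since $\cE$ is compact, it follows that $\Pi_*>\inf_\cQ\Pi$. Thus the condition in (ii) holds on a nonempty open set of data.
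\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\overline\cQ$ if $\Omega$ is bounded, and let $K=\{q\in\overline\cQ:U(q)\le E_0\}$ in the half-space. By \eqref{en} and continuity, $\Pi(q(t))\le E_0$ and $q(t)\in K$ for all $t<T$. In the half-space, \eqref{sink} bounds the height of the body on $K$. Hence $K$ is compact modulo the horizontal translations in $\mathbb Z^2$. We only consider positions within a bounded distance of $K$. The positive constants $c,C$ may depend on the quantities listed in the theorem, but not on the width of the gap.

Fix $r_0>0$ such that $\p S$ and $\p\Omega$ have tangent balls of radius $r_0$ on both sides, and regular tubular neighborhoods of width $2r_0$. Choose two smooth functions $a,b$ on $\R^3$, with bounded derivatives of all positive orders, as follows.
\begin{itemize}
\item Within distance $r_0$ of $\p\Omega$, $a$ is the signed distance to $\p\Omega$. In $\Omega$ it is positive and comparable to $\min\{1,\dist(\cdot,\p\Omega)\}$. In the half-space it depends only on $x_3$.
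\item Within distance $r_0$ of $\p S$, $b$ is the signed distance to $\p S$. It is negative inside $S$, and comparable to $\dist(\cdot,S)$ outside $S$.
\end{itemize}
For $q\in\cQ$ we put
\[
h(q)=\min_{\p S(q)}a,\qquad I(q)=\int_{\p S(q)}a^{-2}\,dS=\int_{\p S}a(qy)^{-2}\,dS_y .
\]
The proof has five steps.

\medskip
{\it Step 1.} The electric field in the gap.

Let $q\in\cQ$, $x\in\p S(q)$, $\ell=\dist(x,\p\Omega)$ and $\ell_0=r_0/64$. We claim that
\begin{equation}\label{field}
|\nabla\varphi_q(x)|\le\frac C{a(x)},\qquad\text{and}\qquad|\nabla\varphi_q(x)|\ge\frac1{6a(x)}\quad\text{if }\ell\le\ell_0 .
\end{equation}
Extend $\varphi_q$ by $1$ in $S(q)$ and by $0$ outside $\Omega$. Since $0\le\varphi_q\le1$, the function $\varphi_q$ is superharmonic in $\Omega$, and $1-\varphi_q$ is superharmonic in $\R^3\setminus S(q)$.

For the upper bound, let $r=\min\{r_0,\ell/4\}$ and $o=x-r\nu$. Then $B(o,r)\subset S(q)$ and $B(o,2r)\subset\Omega$. Therefore $\varphi_q\ge2r/|\cdot-o|-1$ in the annulus between these balls, with equality at $x$. This gives $|\nabla\varphi_q(x)|\le2/r$.

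Now let $\ell\le\ell_0$ and $n=-\nabla a(x)$. The point of $\p\Omega$ nearest to $x$ is $x+\ell n$. The open balls
\begin{equation}\label{balls}
B(x-r_0\nu,r_0)\subset S(q),\qquad B(x+(\ell+r_0)n,r_0)\subset\R^3\setminus\Omega
\end{equation}
are disjoint. Hence $|n+\nu|\ge2-\ell/r_0$, and so
\begin{equation}\label{normals}
|n-\nu|\le2\sqrt{\ell/r_0}\le\tfrac14 .
\end{equation}
Take $o=x+2\ell\nu$. The ball $B(o,2\ell)$ does not meet $S(q)$. By \eqref{normals},
\[
B(o,\ell/2)\subset B(x+2\ell n,\ell)\subset\R^3\setminus\Omega .
\]
Thus $1-\varphi_q\ge\frac13(2\ell/|\cdot-o|-1)$ in $B(o,2\ell)\setminus B(o,\ell/2)$, with equality at $x$. This proves the lower bound in \eqref{field}.

By \eqref{normals}, the tangential gradient of $a$ on $\p S(q)$ is at most $C\sqrt a$. So $\sqrt a$ is Lipschitz on $\p S(q)$, uniformly in $q$. In particular $a\le Ch$ on a geodesic disc of radius $\sqrt h$, which yields
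\begin{equation}\label{Ih}
I(q)\ge c/h(q).
\end{equation}

\medskip
{\it Step 2.} The normal velocity of the body.

We next show that
\begin{equation}\label{nv}
|v(x)\cdot\nabla a(x)|\le C\sqrt{a(x)}\,\|\nabla v\|,\qquad v\in V(q),\quad x\in\p S(q).
\end{equation}
Estimates of this type are due to Starovoitov \cite{S}. In view of \eqref{rig} and \eqref{normals}, it is enough to bound $v(x)\cdot\nu$ when $\ell$ is small.

Extend $v$ by zero outside $\Omega$. Use Cartesian coordinates $(y',y_3)$ centered at $x$, with third axis $\nu$, and consider the cylinder
\[
Z=\{|y'|<\sqrt\ell,\ |y_3|<L\ell\}.
\]
By \eqref{balls} and \eqref{normals}, there is a fixed large $L$ such that, for all small $\ell$, the top of $Z$ lies outside $\Omega$ and its bottom lies in $S(q)$. Since $v$ vanishes on the top, $\|v\|_{L^2(Z)}\le C\ell\|\nabla v\|$.

Let $\psi(y')=\psi_1(y'/\sqrt\ell)$, where $\psi_1$ is smooth, radial, supported in the unit disc and of integral one. The third component of a rigid field is affine in $y'$ and independent of $y_3$. Using this and $\dv v=0$, we get
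\[
\ell\,v(x)\cdot\nu=\int\psi(y')\,v_3(y',-L\ell)\,dy'=-\int_Z\nabla'\psi\cdot v'\,dy .
\]
The last integral is bounded by $C\ell^{-1/2}|Z|^{1/2}\|v\|_{L^2(Z)}\le C\ell^{3/2}\|\nabla v\|$. This proves \eqref{nv}.

It follows from \eqref{nv} and \eqref{Ih} that
\[
|dI(q)[v]|\le C\|\nabla v\|\int_{\p S(q)}a^{-5/2}dS\le Ch^{-1/2}I\|\nabla v\|\le CI^{3/2}\|\nabla v\| .
\]
Equivalently,
\begin{equation}\label{dI}
\big|d(I^{-1/2})(q)[v]\big|\le C\|\nabla v\|,\qquad v\in V(q).
\end{equation}

\medskip
{\it Step 3.} Conservation of charge and a lower bound for the force.

Fix a contact position $q_*\in K$, and let $\xi$ be given by (H2). In this step and the next, $q\in\cQ$ is close to $q_*$ and the constants may depend on $q_*$. By (H1) the contact points are isolated, so there are finitely many of them. Call them $x_i=q_*y_i$.

Take coordinates $y=y(s_1,s_2)$ on $\p S$ centered at one of the points $y_i$, and let $f_q(s)=a(qy(s))$. The function $f_{q_*}$ is nonnegative and vanishes at $0$. Its Hessian there is the difference of the two second fundamental forms, so by (H1) we may assume that $\p_1^2f_{q_*}(0)>0$. By the implicit function theorem there is a small rectangle $R_i$ about $0$ on which $\p_1^2f_q\ge c$, and in which $\p_1f_q$ vanishes along a graph $s_1=\gamma_q(s_2)$. The function $\gamma$ is smooth in $(q,s_2)$ in a full neighborhood of $(q_*,0)$. With $\beta_q(s_2)=f_q(\gamma_q(s_2),s_2)$, we have
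\begin{equation}\label{valley}
f_q(s)\ge\beta_q(s_2)+c\,(s_1-\gamma_q(s_2))^2,\qquad\beta_q\ge0\qquad\text{on }R_i .
\end{equation}

By (H1), $\beta_{q_*}(s_2)\ge cs_2^6$. Hence $\beta_{q_*}^{(k)}(0)\ne0$ for some $1\le k\le6$. After shrinking $R_i$ and the neighborhood of $q_*$, we may assume that $|\beta_q^{(k)}|\ge c$. We may also assume that $\xi\cdot\nu\ge c$ and $\ell\le\ell_0$ on the patch $qy(R_i)$. On the part of $\p S(q)$ outside all the patches, $a\ge c$.

Recall the one-dimensional sublevel set estimate (see \cite{CCW}): if $|\beta^{(k)}|\ge c$ on an interval, then $|\{|\beta|\le\lambda\}|\le C_k(\lambda/c)^{1/k}$. Together with \eqref{valley}, it gives
\begin{equation}\label{sub}
\big|\{x\in\p S(q):a(x)\le\lambda\}\big|\le C\lambda^{\frac12+\frac16}=C\lambda^{2/3},\qquad\lambda>0 .
\end{equation}
Split $\p S(q)$ into $\{a\le\lambda\}$ and the sets $\{2^j\lambda<a\le2^{j+1}\lambda\}$, $j\ge0$. By \eqref{field} and \eqref{sub},
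\[
\kappa(q)\le C\int_{\p S(q)}a^{-1}dS\le C\big(\lambda I+\lambda^{-1/3}\big).
\]
The choice $\lambda=I^{-3/4}$ yields
\begin{equation}\label{cap}
\kappa(q)\le CI^{1/4}.
\end{equation}

On the other hand, we use the lower bound in \eqref{field} on the patches and the upper bound elsewhere. This gives
\[
\int_{\p S(q)}|\nabla\varphi_q|^2\,\xi\cdot\nu\,dS\ge cI-C .
\]
By \eqref{Ih}, $I(q)\to\infty$ as $q\to q_*$, while $dU[\xi]$ stays bounded. Since the charge $Q\neq0$ is fixed, \eqref{had} and \eqref{cap} show that, for $q$ close enough to $q_*$,
\begin{equation}\label{force}
-d\Pi(q)[\xi]\ge c\,Q^2I^{1/2}.
\end{equation}

\medskip
{\it Step 4.} The multiplier near a contact position.

We construct fields $Y(q)\in\cV(q)$, smooth in $(q,x)$ and supported within a fixed distance of $S(q)$, such that
\begin{equation}\label{Y1}
\|\nabla Y\|+\|aY\|\le C,\qquad\|a\,dY(q)[v]\|\le C\|\nabla v\|\quad\text{for }v\in V(q),
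\end{equation}
and
\begin{equation}\label{Y2}
-d\Pi(q)[Y(q)]\ge c .
\end{equation}

Let $b_q=b\circ q^{-1}$, and let $\delta=a+b_q$ in $F(q)$. The function $\delta$ measures the local width of the gap. Fix a smooth function $\Theta$ which equals $1$ on $(-\infty,\frac13]$ and $0$ on $[\frac23,\infty)$. Set
\[
\chi_q=\Theta(b_q/\delta)\ \text{ in }F(q),\qquad\chi_q=1\ \text{ in }S(q).
\]
Then $\chi_q\in C_c^\infty(\Omega)$ equals $1$ near $S(q)$. Its support $\Sigma_q$ lies within a fixed distance of $S(q)$. In $F(q)$, its derivatives of order $j$ in $(q,x)$ are bounded by $C_j\delta^{-j}$.

If $x=\bar x+s\nu\in F(q)$ with $\bar x\in\p S(q)$ and $0<s<r_0$, then $\delta(x)=s+a(x)\ge c(s+a(\bar x))$. Elsewhere in $F(q)$ we have $\delta\ge c$. Integration in $s$ gives
\begin{equation}\label{d3}
\int_{F(q)\cap\Sigma_q}\delta^{-3}dx\le CI .
\end{equation}

We now choose a vector potential of $\xi$ which is small where the gap is thin. Let $A$ be a polynomial field with $\curl A=\xi$. In a small ball $B_i$ about $x_i$, write $x=q\big(y(s_1,s_2)+s_3\nu_S\big)$, where $\nu_S$ is the normal of $\p S$, and use the coordinates
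\[
(t_1,t_2,t_3)=(s_1-\gamma_q(s_2),\,s_2,\,s_3).
\]
They depend smoothly on $q$. Write $A\cdot dx=\sum_jA_j\,dt_j$ and define
\[
\phi_{i,q}=\int_0^{t_2}A_2(0,\tau,0)\,d\tau+t_1A_1(0,t_2,0)+t_3A_3(0,t_2,0).
\]
The field $A-\nabla\phi_{i,q}$ vanishes on the curve $t_1=t_3=0$. In $F(q)\cap B_i$ we have $0<t_3\le\delta$, and \eqref{valley} gives
\[
ct_1^2\le f_q(s_1,s_2)\le a(x)+Ct_3\le C\delta .
\]
Therefore $|A-\nabla\phi_{i,q}|\le C\sqrt\delta$ there.

Take the balls $B_i$ disjoint, choose $\zeta_i\in C_c^\infty(B_i)$ equal to $1$ near $x_i$, and put
\[
A_q=A-\nabla\sum_i\zeta_i\phi_{i,q}.
\]
For $q$ close to $q_*$ we have $\delta\ge c$ on the part of $F(q)$ where no $\zeta_i$ equals $1$. Consequently
\begin{equation}\label{gauge}
\curl A_q=\xi,\qquad|A_q|\le C\sqrt\delta\quad\text{in }F(q)\cap\Sigma_q ,
\end{equation}
and the derivatives of $A_q$ in $(q,x)$ are bounded on $\Sigma_q$. Define
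\[
w_q=\curl(\chi_qA_q)=\chi_q\xi+\nabla\chi_q\times A_q,\qquad Y(q)=I(q)^{-1/2}w_q .
\]
Near $S(q)$ we have $w_q=\xi$. Thus $Y(q)\in\cV(q)$, and \eqref{Y2} follows from \eqref{force}.

In $F(q)\cap\Sigma_q$, \eqref{gauge} and the bounds on $\chi_q$ give
\[
|w_q|\le C\delta^{-1/2},\qquad|\nabla w_q|+|\p_qw_q|\le C\delta^{-3/2}.
\]
Since $a\le\delta\le C$ there, \eqref{d3} implies
\[
\|aw_q\|\le C,\qquad\|\nabla w_q\|+\|a\,\p_qw_q\|\le CI^{1/2}.
\]
Finally,
\[
dY[v]=d(I^{-1/2})[v]\,w_q+I^{-1/2}\,dw_q[v].
\]
Hence \eqref{Y1} follows from \eqref{dI} and \eqref{rig}.

\medskip
{\it Step 5.} The bound for the life span.

By \eqref{force}, equilibria do not accumulate at a contact position. So $\cE$ is compact in $\cQ$ when $\Omega$ is bounded. In the half-space $\cE$ is empty. Indeed, raising the body amounts to lowering the wall, which does not increase $\kappa$. Thus $dW[e_3]\ge0$, while $dU[e_3]>0$ by \eqref{sink}.

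Let $\cN$ be an open neighborhood of $\cE$, with $\cN=\emptyset$ in the half-space. Every $q_*\in K\setminus\cN$ has a neighborhood in which a field with the properties \eqref{Y1}--\eqref{Y2} is defined for $q\in\cQ$. For a contact position this is Step 4. For $q_*\in\cQ$, choose a rigid field $\xi=\curl A$ with $d\Pi(q_*)[\xi]<0$ and take $Y=\curl(\chi_qA)$.

Cover $K\setminus\cN$ by finitely many of these neighborhoods, with fields $Y_j$. In the half-space, use finitely many together with their $\mathbb Z^2$-translates. Choose smooth functions $\theta_j\ge0$ on $SE(3)$, compactly supported in these neighborhoods, with $\sum\theta_j=1$ on $K\setminus\cN$. In the half-space, choose this family invariant under $\mathbb Z^2$. By \eqref{rig}, the field $Y=\sum\theta_jY_j$ satisfies \eqref{Y1} on $K\cap\cQ$. Moreover,
\begin{equation}\label{Y3}
-d\Pi(q)[Y(q)]\ge c_{\cN}>0\qquad\text{for }q\in(K\cap\cQ)\setminus\cN .
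\end{equation}

Suppose that $q(t)\notin\cN$ on an open interval contained in $(0,T)$. Let $\eta\ge0$ be smooth and compactly supported in this interval. Then $v=\eta(t)Y(q(t))$ is admissible in \eqref{weak}, and
\[
v_t=\eta'Y+\eta\,dY(q)[u].
\]
The set $\Sigma_q$ has bounded volume, and $a$ is comparable to $\dist(\cdot,\p\Omega)$ on it. The Hardy and Sobolev inequalities therefore give
\[
\|u/a\|_{L^2(\Sigma_q)}+\|u\|_{L^4(\Sigma_q)}\le C\|\nabla u\| .
\]
Together with \eqref{Y1}, this yields
\begin{align*}
\Big|\int\rho_qu\cdot Y\,dx\Big|+\mu\Big|\int\nabla u:\nabla Y\,dx\Big|&\le C_{\cN}\|\nabla u\|,\\
\Big|\int\rho_qu\cdot dY[u]\,dx\Big|+\Big|\int\rho_qu\cdot(u\cdot\nabla Y)\,dx\Big|&\le C_{\cN}\|\nabla u\|^2 .
\end{align*}
From \eqref{weak} and \eqref{Y3} we obtain the main inequality
\begin{equation}\label{key}
\int\eta\,dt\le C_{\cN}\int\Big((\eta+|\eta'|)\|\nabla u\|+\eta\|\nabla u\|^2\Big)dt .
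\end{equation}
On the other hand, \eqref{en} gives
\begin{equation}\label{D}
\int_0^T\|\nabla u\|^2dt\le D:=\mu^{-1}\big(E_0-\inf_\cQ\Pi\big).
\end{equation}

In case (i) take $\cN=\emptyset$, and in case (ii) take $\cN=\{q\in\cQ:\Pi(q)>E_0\}$. In both cases $q(t)$ never enters $\cN$. If $4\le\tau<T$, choose $\eta\in C_c^\infty(0,\tau)$ with $0\le\eta\le1$, $|\eta'|\le2$ and $\eta=1$ on $[1,\tau-1]$. Then \eqref{key} and \eqref{D} give $\tau/2\le C(\sqrt{\tau D}+D)$. Hence
\[
T\le4+CD .
\]
Since the solution is maximal, it collides.

For (iii), suppose that $T=\infty$ and that $\dist(q(t_n),\cE)\ge2\varepsilon>0$ along a sequence $t_n\to\infty$. Let $\cN$ be the $\varepsilon$-neighborhood of $\cE$. By \eqref{D}, $\int_{t_n}^{t_n+1}\|\nabla u\|^2dt\to0$. By \eqref{rig}, it follows that $q(t)\notin\cN$ on $(t_n,t_n+1)$ for large $n$. Apply \eqref{key} with $\eta(t)=\eta_0(t-t_n)$, where $\eta_0\in C_c^\infty(0,1)$ is nonnegative and not identically zero. The left side is a positive constant and the right side tends to zero. This contradiction completes the proof.
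\end{proof}

\begin{remark}
The contact is soft, and the electric field becomes singular. Applying \eqref{nv} at the material point which touches the wall gives $\sqrt{h(q(t))}\le C\int_t^T\|\nabla u\|\,ds$, so $h(q(t))=o(T-t)$. Since $\sqrt a$ is Lipschitz on $\p S(q)$, \eqref{field} gives $\kappa\ge c\log(1/h)\to\infty$. The charge density $Q|\nabla\varphi_q|/\kappa$ thus tends to zero away from the contact points, and the whole charge concentrates at them.
\end{remark}

\begin{remark}
Some condition like (H1) is necessary. Consider a homogeneous convex body of revolution with tip $x_3=|x'|^4$, falling along its axis in the half-space. Such a solution is obtained by carrying out Sections 5 and 6 with $O(2)$-invariant fields and averaging the test functions. Step 2, with a cylinder of radius $h^{1/4}$, now gives $|h'|\le Ch\|\nabla u\|$, as in \cite{S}. So there is no collision, whatever the charge.

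Our proof does not decide what happens at contacts where the second fundamental forms differ but the gap vanishes to order higher than six. It also does not cover several moving bodies.
\end{remark}

\section{Generic shapes and equilibria}

This section contains the two lemmas used in the remarks after Theorem \ref{main}. Let $b$ be as in Section 3. For a small polynomial $P$, the set
\[
S_P=\{y:\ \dist(y,S)<r_0,\ b(y)+P(y)\le0\}
\]
is a smooth body close to $S$.

\begin{lemma}\label{generic}
Let $\Omega$ and $S$ be arbitrary. For Lebesgue almost every small polynomial $P$ of degree at most $7$, the pair $(\Omega,S_P)$ satisfies (H1) and (H2).
\end{lemma}

\begin{proof}
Let $N$ be the dimension of the space of these polynomials. For $q\in SE(3)$, let $f=f_{q,P}$ be the restriction of $(b+P)\circ q^{-1}$ to $\p\Omega$.

Suppose that $x_0$ is a contact point. Then $f(x_0)=0$ and $f\ge0$ near $x_0$. Write both surfaces as graphs over the common tangent plane. Both $f$ and $a|_{\p S_P(q)}$ are then positive smooth multiples of the difference of the graphs. So (H1) at $x_0$ says that $f$ has nonzero Hessian and that $f\ge c|x-x_0|^6$ nearby.

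Work in one of countably many charts of $\p\Omega$, translated so that $x_0=0$. If (H1) fails, there are two possibilities.

First, the Hessian may vanish. Since $f\ge0$, the whole $3$-jet of $f$ then vanishes. This is a linear condition of codimension $10$ on the $7$-jet.

Otherwise $\p_1^2f(0)>0$, possibly after exchanging the coordinates. Define $\gamma$ and $\beta(s_2)=f(\gamma(s_2),s_2)$ as in Step 3. If $\beta$ vanished to order at most $6$, then \eqref{valley} would give $f\ge c|s|^6$. Since $\beta\ge0$, it must therefore vanish to order at least $8$. Thus
\[
f(0)=\p_1f(0)=\p_2f(0)=0,\qquad\beta^{(j)}(0)=0\quad(2\le j\le7).
\]
The numbers $\beta^{(j)}(0)$ are smooth functions of the $7$-jet of $f$. Adding a multiple of $s_2^j$ to $f$ leaves $\gamma$ unchanged and adds the same term to $\beta$. Hence these conditions define a submanifold of codimension $9$ in the space of $7$-jets.

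For fixed $(q,x_0)$, the map from $P$ to the $7$-jet of $f$ at $x_0$ is affine and onto. The pair $(q,x_0)$ ranges over a manifold of dimension $8$. So the triples $(q,x_0,P)$ at which (H1) fails lie in countably many manifolds of dimension at most $8+N-9=N-1$. Their projection to the space of polynomials has measure zero.

Suppose next that (H2) fails at $q$. By the separation theorem, zero lies in the convex hull of the functionals $\xi\mapsto\xi(x)\cdot\nu(x)$, where $x$ ranges over the compact contact set. After rescaling the weights, we find contact points $x_1,\dots,x_k$ and numbers $\lambda_i>0$ with $\sum\lambda_i=1$ such that
\[
\sum_i\lambda_i\,\xi(x_i)\cdot\nabla\big((b+P)\circ q^{-1}\big)(x_i)=0\qquad\text{for every rigid }\xi .
\]
Consider the smooth function
\[
G_{k,P}(q,x_1,\dots,x_k,\lambda)=\sum_i\lambda_if_{q,P}(x_i)
\]
on the product of $SE(3)$, $(\p\Omega)^k$ and the open simplex. At the above point its derivative in $q$ vanishes by the last identity. Its value and its derivatives in $x_i$ and $\lambda$ vanish because $f$ and $df$ vanish at contact points. Hence $0$ is a critical value of $G_{k,P}$.

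Adding a constant to $P$ adds the same constant to $G_{k,P}$. By Sard's theorem, the $\sigma$-compact set of those $P$ for which $0$ is a critical value of some $G_{k,P}$ meets every line $P+\R$ in a null set. By Fubini's theorem it has measure zero.
\end{proof}

The second lemma is a form of Earnshaw's classical theorem.

\begin{lemma}\label{earn}
Let $\Omega$ be bounded and $Q\ne0$. Then $\Pi$ is strictly superharmonic with respect to translations of the body. In particular, it has no local minimum in $\cQ$.
\end{lemma}

\begin{proof}
Since $U$ is affine under translations, it suffices to consider $W$. Write the Green function of $\Omega$ as $\Gamma(x-y)-\mathcal H(x,y)$, where $\Gamma=1/(4\pi|\cdot|)$ and $\mathcal H$ is harmonic in each variable. By Thomson's principle, $W(q)$ is the least Green energy of a distribution of the charge $Q$ on $S(q)$. Let $\sigma$ be the minimizer. Translating $\sigma$ together with the body by a small vector $e$, we obtain
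\[
W(q+e)\le\frac12\iint\big(\Gamma(x-y)-\mathcal H(x+e,y+e)\big)\,d\sigma(x)\,d\sigma(y),
\]
with equality at $e=0$. Therefore
\[
\Delta_eW(q+e)\big|_{e=0}\le-\sum_{i=1}^3\int\p_ik_i\,d\sigma,\qquad k_i(x)=\int\p_{y_i}\mathcal H(x,y)\,d\sigma(y).
\]
The function $k_i$ is harmonic in $\Omega$ and equals $-\p_i(\Gamma*\sigma)$ on $\p\Omega$. Extend it by this expression outside $\Omega$. Then $k_i=\Gamma*\alpha_i$ for a smooth density $\alpha_i$ on $\p\Omega$, and
\[
\int_{\R^3}|\nabla k_i|^2dx=\int_{\p\Omega}k_i\,\alpha_i\,dS=-\int_{\p\Omega}\p_i(\Gamma*\sigma)\,\alpha_i\,dS=\int\p_ik_i\,d\sigma .
\]
The left side is positive, because $\Gamma*\sigma\sim Q/(4\pi|x|)$ at infinity.
\end{proof}

\section{Approximate problem}

We turn to the proof of Theorem \ref{exist}. We use a Galerkin scheme whose basis moves with the body, through a change of variables of the type used in \cite{IW,T}.

Fix $q_0\in\cQ$ and a function $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $S(q_0)$. Every $q$ near $q_0$ has the form $\exp(\xi)q_0$ with a small rigid field $\xi$. Choose polynomial potentials $A^\xi$, linear in $\xi$, with $\curl A^\xi=\xi$. Let $X_q$ be the time-one flow of $\curl(\chi A^\xi)$.

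For $q$ in a closed ball $\cO\subset\cQ$ about $q_0$, the map $X_q$ is a volume preserving diffeomorphism of $\Omega$ which equals $qq_0^{-1}$ near $S(q_0)$. The radius of $\cO$ can be chosen to depend only on a lower bound for $\dist(S(q_0),\p\Omega)$. The operator
\[
T_qv=(\nabla X_q\,v)\circ X_q^{-1}
\]
maps $\cV(q_0)$ onto $\cV(q)$ and $V(q_0)$ onto $V(q)$. The bilinear form
\[
B_q(v,\tilde v)=\int_\Omega\rho_q\,T_qv\cdot T_q\tilde v\,dx=\int_\Omega\rho_{q_0}(\nabla X_q\,v)\cdot(\nabla X_q\,\tilde v)\,dx
\]
is coercive on $L^2$ and Lipschitz in $q\in\cO$.

Choose linearly independent fields $v_j\in\cV(q_0)$ whose span is dense in $V(q_0)$, and put $v_j(q)=T_qv_j$. We look for $q_n(t)$ and $u_n=\sum_{j\le n}c_j(t)v_j(q_n)$ such that the body moves with the velocity $u_n$ and, for $j\le n$,
\begin{equation}\label{gal}
\begin{aligned}
\frac d{dt}\int\rho_{q_n}u_n\cdot v_j(q_n)\,dx={}&\int\rho_{q_n}u_n\cdot(\p_t+u_n\cdot\nabla)v_j(q_n)\,dx\\
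&-\mu\int\nabla u_n:\nabla v_j(q_n)\,dx-d\Pi(q_n)[v_j(q_n)].
\end{aligned}
\end{equation}
We take $q_n(0)=q_0$, and we let $u_n(0)$ be the $B_{q_0}$-orthogonal projection of $u_0$ on the span of $v_1,\dots,v_n$.

\begin{lemma}\label{galerkin}
There is $\tau>0$, depending only on an upper bound for $E_0$ and a lower bound for $\dist(S(q_0),\p\Omega)$, such that \eqref{gal} has a solution on $[0,\tau]$ with $q_n(t)\in\cO$. This solution satisfies \eqref{en}.
\end{lemma}

\begin{proof}
The problem is a system of ordinary differential equations with smooth coefficients and invertible mass matrix $B_{q_n}(v_i,v_j)$. So it has a local solution. Since $\rho_{q_n}$ is transported by $u_n$, equation \eqref{gal} is equivalent to
\[
\int\rho_{q_n}(\p_tu_n+u_n\cdot\nabla u_n)\cdot v_j(q_n)\,dx+\mu\int\nabla u_n:\nabla v_j(q_n)\,dx+d\Pi(q_n)[v_j(q_n)]=0 .
\]
Multiplying by $c_j$ and summing gives
\[
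\frac d{dt}\Big(\frac12\int\rho_{q_n}|u_n|^2dx+\Pi(q_n)\Big)+\mu\|\nabla u_n\|^2=0,
\]
which implies \eqref{en}. By \eqref{rig}, the speed of $q_n$ is at most $C(E_0-\inf\Pi)^{1/2}$. Hence $q_n$ stays in $\cO$, and the solution exists, for a time $\tau$ as stated.
\end{proof}

\begin{lemma}\label{fried}
For every bounded open set $\Omega'\subset\Omega$ and every $\varepsilon>0$, there is $M$ such that
\[
\|v\|_{L^2(\Omega')}\le\varepsilon\|v\|_{H^1}+M\sum_{j\le M}|B_q(v,v_j)|,\qquad v\in V(q_0),\quad q\in\cO .
\]
\end{lemma}

\begin{proof}
Otherwise, for each $M$ there is a counterexample $(v^M,q^M)$ with $\|v^M\|_{L^2(\Omega')}=1$. The sequence $v^M$ is bounded in $H^1$. Along a subsequence, $q^M\to q$ and $v^M\rightharpoonup v$ in $V(q_0)$. By Rellich's theorem, $\|v\|_{L^2(\Omega')}=1$. But $B_q(v,v_j)=0$ for all $j$, so $v=0$. This is a contradiction.
\end{proof}

\section{Nonlinear problem}

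\begin{proof}[Proof of Theorem \ref{exist}]
By Lemma \ref{galerkin}, the curves $q_n$ are uniformly Lipschitz, and $u_n$ is bounded in $L^\infty(0,\tau;L^2)\cap L^2(0,\tau;H^1)$. Put $\tilde u_n=T_{q_n}^{-1}u_n$. For fixed $j$, the right side of \eqref{gal} is bounded in $L^2(0,\tau)$. Passing to a subsequence, we may assume that $q_n\to q$ uniformly and that $B_{q_n}(\tilde u_n,v_j)$ converges uniformly for every $j$.

Since $B$ is Lipschitz in the position, $B_{q(t)}(\tilde u_n,v_j)$ also converges uniformly. Lemma \ref{fried}, applied to $\tilde u_n-\tilde u_k$, shows that $\tilde u_n$ is a Cauchy sequence in $L^2((0,\tau)\times\Omega')$ for every bounded $\Omega'$. Thus
\[
u_n\to u\ \text{ in }L^2((0,\tau)\times\Omega'),\qquad u_n\rightharpoonup u\ \text{ in }L^2(0,\tau;H^1),
\]
and $u(t)\in V(q(t))$ for almost every $t$. In particular $q_n'\to q'$ in $L^2(0,\tau)$. Moreover, $\rho_{q_n}\to\rho_q$ boundedly and in measure. This gives part (a) of Definition \ref{def}, and it allows us to pass to the limit in the time-integrated form of \eqref{gal}. The inequality \eqref{en} follows by lower semicontinuity.

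Choose $t_1\in(\tau/2,\tau)$ at which $u(t_1)\in V(q(t_1))$, \eqref{en} holds, and the integrated identities hold for all $j$. Then \eqref{weak} holds on $(0,t_1)$, with $\int\rho_{q(t_1)}u(t_1)\cdot v(t_1)\,dx$ on the right side, for all finite sums $v=\sum\eta_j(t)v_j(q(t))$ with $\eta_j\in H^1(0,t_1)$.

For a general test field $v$, the field $T_q^{-1}v$ belongs to $H^1(0,t_1;V(q_0))$. In this space it is a limit of finite sums $\sum\eta_jv_j$. Their images under $T_q$ converge to $v$ in $H^1(0,t_1;L^2)\cap L^\infty(0,t_1;H^1)$, and every term of the identity is continuous for this convergence. So the identity holds for $v$.

We now restart the construction at $t_1$ from $(q(t_1),u(t_1))$, whose energy is at most $E_0$, and iterate. The pieces join to a weak solution on $[0,T)$, where $T=\lim t_k$. Suppose that $T<\infty$. Since $q$ is Lipschitz, it has a limit at $T$. If this limit were in $\cQ$, then Lemma \ref{galerkin} would bound $t_{k+1}-t_k$ from below, which is impossible. Hence the limit is a contact position, and the solution is maximal.
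\end{proof}

\begin{thebibliography}{99}
\bibitem{CCW} A. Carbery, M. Christ, J. Wright, Multidimensional van der Corput and sublevel set estimates, J. Amer. Math. Soc. 12 (1999).
\bibitem{CST} C. Conca, J. San Mart\'in, M. Tucsnak, Existence of solutions for the equations modelling the motion of a rigid body in a viscous fluid, Comm. Partial Differential Equations 25 (2000).
\bibitem{DE} B. Desjardins, M. J. Esteban, Existence of weak solutions for the motion of rigid bodies in a viscous fluid, Arch. Ration. Mech. Anal. 146 (1999).
\bibitem{F} E. Feireisl, On the motion of rigid bodies in a viscous incompressible fluid, J. Evol. Equ. 3 (2003).
\bibitem{GH} D. G\'erard-Varet, M. Hillairet, Regularity issues in the problem of fluid structure interaction, Arch. Ration. Mech. Anal. 195 (2010).
\bibitem{GHW} D. G\'erard-Varet, M. Hillairet, C. Wang, The influence of boundary conditions on the contact problem in a 3D Navier--Stokes flow, J. Math. Pures Appl. 103 (2015).
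\bibitem{GLS} M. D. Gunzburger, H.-C. Lee, G. A. Seregin, Global existence of weak solutions for viscous incompressible flows around a moving rigid body in three dimensions, J. Math. Fluid Mech. 2 (2000).
\bibitem{HP} A. Henrot, M. Pierre, Shape Variation and Optimization, European Mathematical Society, 2018.
\bibitem{He} T. I. Hesla, Collisions of smooth bodies in viscous fluids: a mathematical investigation, PhD thesis, University of Minnesota, 2004.
\bibitem{H} M. Hillairet, Lack of collision between solid bodies in a 2D incompressible viscous flow, Comm. Partial Differential Equations 32 (2007).
\bibitem{HT1} M. Hillairet, T. Takahashi, Collisions in three-dimensional fluid structure interaction problems, SIAM J. Math. Anal. 40 (2009).
\bibitem{HT2} M. Hillairet, T. Takahashi, Blow up and grazing collision in viscous fluid solid interaction systems, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010).
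\bibitem{HXY} X. Huang, Z. Xin, W. Yan, Finite time blowup of strong solutions to the two dimensional MHD equations, Math. Ann. 392 (2025); arXiv:2409.03400.
\bibitem{IW} A. Inoue, M. Wakimoto, On existence of solutions of the Navier--Stokes equation in a time dependent domain, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977).
\bibitem{JNOR} B. J. Jin, \v S. Ne\v casov\'a, F. Oschmann, A. Roy, Collision/no-collision results of a solid body with its container in a 3D compressible viscous fluid, J. Differential Equations (2025).
\bibitem{L} J. Lekner, Electrostatics of two charged conducting spheres, Proc. R. Soc. A 468 (2012).
\bibitem{S} V. N. Starovoitov, Behavior of a rigid body in an incompressible viscous fluid near a boundary, in: Free Boundary Problems (Trento, 2002), Birkh\"auser, 2004.
\bibitem{T} T. Takahashi, Analysis of strong solutions for the equations modeling the motion of a rigid-fluid system in a bounded domain, Adv. Differential Equations 8 (2003).
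\bibitem{TPPR} N. Thiruvenkadam, P. Patra, V. K. Puttanna, A. Roy, Pair trajectories of uncharged conducting spheres in an electric field, Phys. Fluids 35 (2023).
\end{thebibliography}
\end{document}
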